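\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,a4}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Con}{Conjecture}

\newcommand{\Pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace*{3em} \hfill{$\square$}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Ra}{\Rightarrow}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\join}{join}

\begin{document}

\title{Eventual monotonicity\\
for Bernoulli percolation on layered graphs\\
- a short proof}
\author{Claude}
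\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite connected graph. K\"onig and Richthammer showed that for
Bernoulli percolation on $G \times \Z$ the probability of seeing a given
infected pattern in layer $n$ is nonincreasing for $n \ge N$, where $N$ does not
depend on the parameter $p$. Consequently the same is true for
$\P_p((o,0) \lra (v,n))$. We give a short and elementary proof.
Erasing one loop shows that the probabilities in question grow by at most a
constant factor per layer, and a simple inequality for substochastic matrices
reduces this factor to $1$. One case with $p$ close to $1$ is estimated directly.
The proof needs no spectral theory, asymptotics or compactness, and it gives an
explicit $N$ for every $G$.
\end{abstract}

\section{Introduction}

In Bernoulli bond percolation with parameter $p \in [0,1]$, the edges of a graph
are declared open with probability $p$ and closed otherwise, independently of
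each other. We write $\P_p$ and $\E_p$ for probabilities and expectations, and
$u \lra v$ if some path of open edges joins $u$ to $v$; see \cite{G} for
background. If an infection starts at one vertex and travels along open edges,
one may ask whether the risk of infection decreases with the distance from the
source. We are concerned with this question for the following graphs.

\begin{Def}
For a graph $G = (V,E)$ the {\bf layered graph} $G^\times$ has the vertex set
$V \times \Z$. Its edges are the horizontal edges $(u,n)(v,n)$ with $uv \in E$
and the vertical edges $(u,n-1)(u,n)$ with $u \in V$, where $n \in \Z$.
\end{Def}

\begin{Con} \label{Con:layer}
(K\"onig and Richthammer \cite{KR1}.) If $G$ is finite and connected, then
percolation on $G^\times$ with any parameter $p$ satisfies
$$
\forall o,v \in V \; \forall n \ge 0: \quad
\P_p((o,0) \lra (v,n)) \ge \P_p((o,0) \lra (v,n+1)).
$$
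\end{Con}
As shown in \cite{KR1}, this would imply the monotonicity of the connectivity
function of $\Z^d$, which was proved along the axes for small $p$ in \cite{LPS}.
It would in turn have followed from the bunkbed conjecture, but the latter has
since been disproved by Gladkov, Pak and Zimin \cite{GPZ}.

The main theorem of \cite{KR1} gives the inequality of Conjecture
\ref{Con:layer}, and a stronger one for infection patterns, from some layer $N$
on. The difficulty is that $N$ must not depend on $p$, although the Markov chain
formed by the patterns may be reducible and degenerates as $p \to 0$ and
$p \to 1$. The original proof consists of four arguments. Intermediate values of
$p$ are handled by quoting the asymptotics of powers of reducible nonnegative
matrices and using compactness. Small values require a structural analysis of
layers with as few open edges as possible. Large values require a similar
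analysis for closed edges, and a further argument based on completely open layers.
We are not aware of another proof for general $G$. The companion paper
\cite{KR2} uses convergence to quasi-stationarity to obtain
$N = 500 k^6 1.95^k$ for the cycle on $k$ vertices. That method needs the
attainable infected patterns to communicate, which already fails for the path on
three vertices.

Our aim is a simpler proof of the full theorem. We replace the first three
arguments by a single one, whose idea is that it suffices to prove monotonicity
up to a constant factor, however large (Proposition \ref{Prop:matrix}).
With this much room to spare it is enough to modify one configuration at a time,
without any control on how many configurations are modified into the same one
(Lemma \ref{Lem:crude}). We retain the fourth argument, in matrix form.

Section \ref{Sec:results} contains the statement of the theorem and says which
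ideas come from earlier work. Section \ref{Sec:Markov} describes the chain of
patterns and gives the bound up to a constant, and Section \ref{Sec:matrix}
shows how to remove such a constant. The proof is completed in
Section \ref{Sec:patterns}.

\section{Results} \label{Sec:results}

Throughout, $G = (V,E)$ is a finite connected graph and $o \in V$.
Let $V_n := V \times \{n\}$, and let $E_n$ consist of the horizontal edges within
$V_n$ and the vertical edges between $V_{n-1}$ and $V_n$. As in \cite{KR1} we set
$E_{..n} := \bigcup_{k \le n} E_k$ and $E_{n..} := \bigcup_{k \ge n} E_k$,
and we use the following notions.

\begin{Def}
A {\bf pattern} is a partition $x$ of $V \cup \{*\}$, where $*$ is an additional
symbol. We write $u \sim_x v$ if $u$ and $v$ lie in the same block of $x$.
A pattern is {\bf infected} if the block of $*$ contains a vertex of $V$,
and $M^*$ is the set of infected patterns. For percolation on $G^\times$ and
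$n \ge 0$ we define two random variables.
\begin{itemize}
\item[(a)] Let $u \in V$ stand for $(u,n)$, and let $*$ stand for $(o,0)$.
Then $\cX_n$ is the pattern in which two elements share a block iff the
corresponding vertices coincide or are joined by an open path in $E_{..n}$.
\item[(b)] $\cW_n$ is the number of $v \in V$ with $(o,0) \lra (v,n)$.
\end{itemize}
\end{Def}
The following is Theorem 1 of \cite{KR1}, supplemented by a value for $N$.

\begin{Thm} \label{Thm:pattern}
Let $b := |V| + |E|$, $m := |M^*|$ and $N := 2m^2 (2^{2m+3} b^2)^{bm}$. Then
\begin{equation} \label{equ:pattern}
\forall n \ge N \; \forall p \in (0,1) \; \forall x \in M^*: \quad
\P_p(\cX_n = x) \ge \P_p(\cX_{n+1} = x).
\end{equation}
Moreover, whenever $n \ge N$, $p \in [0,1]$ and $v \in V$,
\begin{equation} \label{equ:connection}
\P_p((o,0) \lra (v,n)) \ge \P_p((o,0) \lra (v,n+1))
\; \text{ and } \; \E_p(\cW_n) \ge \E_p(\cW_{n+1}).
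\end{equation}
\end{Thm}

\begin{Rem} Relation to earlier work.
\begin{itemize}
\item
The proof in \cite{KR1} gives no value of $N$. We have not tried to make ours
small, and for cycles the value in \cite{KR2} is far better.
\item
No outside result is used below, but we take three ideas from \cite{KR1}:
the chain of patterns, the two ways of inserting a layer without effect
(from the proofs of Lemmas 4 and 5 there), and the argument for our
Proposition \ref{Prop:large} (from Proposition 9 there).
\item
Proposition \ref{Prop:matrix} concerns the Collatz--Wielandt ratios of
Perron--Frobenius theory. For a fixed matrix the convergence of such ratios was
studied by Friedland and Schneider \cite{FS}; here we need a bound that is
uniform in the matrix. Lowering a constant repeatedly by a fixed amount is a
device known from proofs of the Kadison--Dubois representation theorem,
see \cite{BS}.
\end{itemize}
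\end{Rem}

\section{Markov chain of patterns} \label{Sec:Markov}

From here on $p \in (0,1)$ is fixed unless stated otherwise, and $q := 1-p$.

\subsection{Action of layers on patterns}

The vertical edges of a layer can only split the blocks of a pattern, and the
horizontal edges can only merge them. We record these two effects separately.

\begin{Def}
Let $y$ be a pattern, $A \subset V$ and $B \subset E$.
\begin{itemize}
\item[(a)] The pattern $\cut_A y$ arises from $y$ by moving every
$u \in V \setminus A$ to a block of its own. The pattern $\join_B y$ arises from
$y$ by merging the blocks of $u$ and $v$ for every $uv \in B$.
\item[(b)] We call $s = (A,B)$ a {\bf letter}. Its action and its weight are
$$
y \cdot s := \join_B \cut_A y \quad \text{ and } \quad
\mu(s) := p^{|A|+|B|} q^{b - |A| - |B|}.
$$
\item[(c)] A {\bf word} $w = s_1 \dots s_n$ acts by applying $s_1,\dots,s_n$ in
this order, and its weight is $\mu(w) := \prod_i \mu(s_i)$. It leads from $y$ to
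$x$ if $y \cdot w = x$. We write $y \to x$ if some word, possibly empty, leads
from $y$ to $x$.
\end{itemize}
\end{Def}
Let $\cS_n = (A,B)$ list the positions of the open vertical and the open
horizontal edges of $E_n$. For $n \ge 1$ we have $\cX_n = \cX_{n-1} \cdot \cS_n$.
Indeed, adding the open vertical edges of $E_n$ to the open edges of $E_{..n-1}$
attaches $(u,n)$ to the cluster of $(u,n-1)$ if $u \in A$ and leaves it isolated
otherwise, and the open horizontal edges then merge clusters.
The letters $\cS_1,\cS_2,\dots$ have distribution $\mu$ and are independent of
each other and of $\cX_0 \in M^*$. So $(\cX_n)_{n \ge 0}$ is a Markov chain, and
its transition matrix $\pi$ satisfies
\begin{equation} \label{equ:words}
\pi^n(y,x) = \sum_{w \text{ of length } n: \; y \cdot w = x} \mu(w).
\end{equation}
We will use three immediate facts. A pattern outside $M^*$ stays outside $M^*$
under every letter. The closed letter $(\emptyset,\emptyset)$, of weight $q^b$,
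leads out of $M^*$. As $G$ is connected, the open letter $(V,E)$, of weight $p^b$,
leads from every infected pattern to $x_* := \{V \cup \{*\}\}$.

\subsection{Monotonicity up to a constant}

To shorten a long word by exactly one letter, we erase a loop and restore all but
one unit of the lost length by letters that have no effect.

\begin{Lem} \label{Lem:crude}
With $C := 2^{b(2m+1)}$ we have
$$
\forall y,x \in M^*: \quad \pi^{2m+1}(y,x) \le C \, \pi^{2m}(y,x).
$$
\end{Lem}

\Pf There are $C$ words of length $2m+1$. By \eqref{equ:words} it is therefore
enough to find, for each such word $w$ leading from $y$ to $x$, a word $w'$ of
length $2m$ leading from $y$ to $x$ with $\mu(w') \ge \mu(w)$.

Mark a position in $w$ carrying a letter $s = (A,B)$ whose weight is maximal among
the letters of $w$. The maps $\cut_A$ and $\join_B$ are idempotent, and $\cut_V$
and $\join_\emptyset$ are the identity. Hence the action of $s$ is unchanged if we
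insert copies of $(A,\emptyset)$ directly before it, or copies of $(V,B)$ directly
after it. Let $s' := (A,\emptyset)$ if $p \le \frac 1 2$ and $s' := (V,B)$
otherwise. In both cases $\mu(s') \ge \mu(s)$.

On one side of the marked position there are at least $m$ letters. When $w$ is
applied to $y$, at least $m+1$ patterns occur before, between and after these
letters. All of them are infected because $x$ is, so two of them coincide.
Delete the $k \ge 1$ letters between these two, and insert $k-1$ copies of $s'$
next to the marked letter as described. The resulting word $w'$ has length $2m$
and leads from $y$ to $x$. The weights of the deleted letters have a product of
at most $\mu(s)^k \le \mu(s')^{k-1}$, so $\mu(w') \ge \mu(w)$. \qed

\section{Monotonicity for substochastic matrices} \label{Sec:matrix}

The following statement does not involve percolation. Inequalities between
matrices or vectors are meant entrywise, so they are preserved under
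multiplication by nonnegative matrices.

\begin{Prop} \label{Prop:matrix}
Let $m,L \ge 1$ be integers, $C \ge 1$ and $\ep \in (0,1)$. Let $Q$ be a
nonnegative square matrix with at most $m$ rows, all of whose row sums are at most
$1-\ep$. If $Q^{L+1} \le C Q^L$, then
$$
\forall n \ge L \lceil m (C/\ep)^m \rceil: \quad Q^{n+1} \le Q^n.
$$
\end{Prop}

\Pf Let $K := m C^{m-1} \ep^{-m}$. We claim that for all $\la \ge 1$ and $n \ge 0$
\begin{equation} \label{equ:step}
Q^{n+1} \le \la Q^n \quad \Ra \quad
Q^{n+L+1} \le \Big(\la - \frac 1 K\Big) Q^{n+L}.
\end{equation}
To see this, let $h$ be a column of $Q^n$, so that $g := \la h - Qh \ge 0$.
Let $U$ be the part of $Q$ along which $h$ increases: $U(y,z) := Q(y,z)$ if
$h(z) > h(y)$, and $U(y,z) := 0$ otherwise. Since $h$ takes at most $m$ values,
$U^m = 0$. The terms of $(Qh)(y)$ with $h(z) \le h(y)$ add up to at most
$(1-\ep)h(y)$, so
$$
h \le \la h = g + Qh \le g + Uh + (1-\ep) h,
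\quad \text{ i.e. } \quad h \le \ep^{-1}(g + Uh).
$$
Iterating the last inequality $m$ times and using $U^m = 0$ and
$0 \le U \le Q$, we get $h \le \sum_{k=0}^{m-1} \ep^{-k-1} Q^k g$.
We multiply this by $Q^L$. Since $Q^{L+k} \le C^k Q^L$ by assumption,
$$
Q^L h \le \sum_{k=0}^{m-1} \ep^{-k-1} C^k Q^L g
\le K Q^L g = K(\la Q^L h - Q^{L+1} h).
$$
Rearranging gives \eqref{equ:step}, column by column.

Starting from $Q^{L+1} \le C Q^L$, we obtain from \eqref{equ:step} by induction
that
$$
\forall j \ge 1: \quad
Q^{jL+1} \le \max\Big\{1, C - \frac{j-1} K\Big\} \, Q^{jL}.
$$
For $j = \lceil CK \rceil = \lceil m(C/\ep)^m \rceil$ the maximum equals $1$,
because $K \ge 1$. It remains to multiply by $Q^{n-jL}$. \qed

\section{Monotonicity of pattern probabilities} \label{Sec:patterns}

We now return to the chain of patterns. Let $q_0 := 1/(4b^2)$.

\subsection{Escape at a uniform rate}

The two preceding results apply as soon as the chain has a fixed chance per step
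of leaving the set of patterns from which $x$ can be reached.

\begin{Prop} \label{Prop:escape}
Let $y,x \in M^*$. If $q \ge q_0$ or $x_* \not\to x$, then
$$
\forall n \ge N: \quad \pi^{n+1}(y,x) \le \pi^n(y,x).
$$
\end{Prop}

\Pf Let $S := \{z : z \to x\} \subset M^*$. We may assume $y \in S$, as otherwise
both sides vanish. Let $Q$ be the restriction of $\pi$ to $S \times S$.
A trajectory of the chain that ends in $S$ lies entirely in $S$, so $Q^n$ is the
restriction of $\pi^n$. Thus $Q^{2m+1} \le C Q^{2m}$ by Lemma \ref{Lem:crude}.

The row sums of $Q$ are at most $1 - \ep$ for $\ep := q_0^b$. Indeed, if
$q \ge q_0$, the closed letter leads out of $S$ and has weight $q^b \ge \ep$.
If $q < q_0$, then $x_* \notin S$ by assumption, so the open letter leads out of
$S$, and it has weight $p^b \ge \ep$. The claim now follows from
Proposition~\ref{Prop:matrix} with $L = 2m$, since $m(C/\ep)^m$ is an integer and
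$2m^2 (C/\ep)^m = N$. \qed

\subsection{Large values of $p$}

In the remaining case we follow \cite{KR1}. Words without an open letter are
negligible. A letter in front of an open letter can be dropped, and since it has
to pass on the infection, this gains a factor $1 - q^b$.

\begin{Prop} \label{Prop:large}
Let $y,x \in M^*$. If $q < q_0$ and $x_* \to x$, then
$$
\forall n \ge 2bm: \quad \pi^{n+1}(y,x) \le \pi^n(y,x).
$$
\end{Prop}

\Pf Let $Q$ be the restriction of $\pi$ to $M^* \times M^*$, so that $Q^n$ is the
restriction of $\pi^n$. We write $Q = F + R$, where
$F(z,z') := p^b 1_{\{z' = x_*\}}$ is the contribution of the open letter.
Then $R \ge 0$ has row sums at most $1 - p^b \le bq$. All rows of $F$ are equal
and $Q$ has row sums at most $1 - q^b$, so $QF \le (1-q^b)F$. Together with the
telescoping identity $Q^n - R^n = \sum_{j=0}^{n-1} Q^j F R^{n-1-j}$ this gives
$$
Q^{n+1} - QR^n = \sum_{j=0}^{n-1} Q^j (QF) R^{n-1-j} \le (1-q^b) Q^n.
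$$
The entries of $QR^n$ are at most $(bq)^n$, so it suffices to show that
$q^b Q^n(y,x) \ge (bq)^n$.

A shortest word leading from $x_*$ to $x$ repeats no pattern, so it has length
$k \le m-1$. Putting $n-k \ge 1$ open letters in front of it, we obtain a word of
length $n$ leading from $y$ to $x$. Since $q \le p$, every letter has weight at
least $q^b$, and thus
$$
q^b Q^n(y,x) \ge p^{bn} q^{bm} \ge (p^b \sqrt q)^n \ge (bq)^n.
$$
Here the second step uses $bm \le \frac n 2$, and the third one uses
$p^b \ge 1 - bq \ge \frac 1 2 \ge b \sqrt q$, which holds since $q < q_0$. \qed

\subsection{Proof of Theorem \ref{Thm:pattern}}

Let $n \ge N$ and $p \in (0,1)$. As $N \ge 2bm$, Propositions \ref{Prop:escape}
and \ref{Prop:large} show that $\pi^{n+1}(y,x) \le \pi^n(y,x)$ for all
$y,x \in M^*$. Multiplying by $\P_p(\cX_0 = y)$ and summing over $y \in M^*$ gives
\eqref{equ:pattern}.

For \eqref{equ:connection} let $D_n(x,v)$ be the event that $(v,n)$ can be reached
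from some $(u,n)$ with $u \sim_x *$ by using open edges of $E_{n+1..}$ and jumps
from $(u_1,n)$ to $(u_2,n)$ with $u_1 \sim_x u_2$. The edge sets $E_{..n}$ and
$E_{n+1..}$ meet only at the vertices of $V_n$. Splitting an open path at its
visits to $V_n$, we therefore see that $(o,0) \lra (v,n)$ iff $\cX_n = x$ and
$D_n(x,v)$ occur for some $x \in M^*$. The event $D_n(x,v)$ is independent of
$\cX_n$, and by translation invariance its probability does not depend on $n$.
Hence
$$
\P_p((o,0) \lra (v,n)) = \sum_{x \in M^*} \P_p(\cX_n = x) \, \P_p(D_0(x,v)),
$$
and the first inequality in \eqref{equ:connection} follows from
\eqref{equ:pattern}. It also holds for $p \in \{0,1\}$, where both of its sides
equal $p$. Summing it over $v \in V$ gives the second inequality. \qed

\end{document}
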